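\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}

\title{TRANSPORT IN GENERIC PERTURBED\\
INTEGRABLE HAMILTONIAN MAPS\\
AND THE ABSENCE OF A L\'EVY EXPONENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the volume, $V(t)$, of the phase space cells explored by a trajectory of a smooth symplectic map, in any dimension. We prove that a $C^\infty$-generic map has, near each KAM torus and each elliptic periodic orbit, a chaotic layer whose trapping is, along a sequence of times, as strong as conservation of volume permits. The mean of $V(t)$ saturates more slowly than any prescribed rate, the tail of the recurrence times comes arbitrarily close to $1/t$, and the mean square displacement comes arbitrarily close to $t^2$. Transport in such a layer is therefore not normal diffusion, and it has no L\'evy exponent either. In particular, the conjectured universal power law for Poincar\'e recurrences fails for maps that are generic in the sense of Baire.
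\end{abstract}

\section{Introduction}

A statistical theory of transport in a nearly integrable system needs the distribution of the times for which chaotic trajectories are trapped. Varvoglis, Vozikis and Barbanis (1999) approached this question by computing the volume $V(t)$ of the grid cells visited by a trajectory, in a model with three degrees of freedom. From the self-similar appearance of $dV/dt$ they inferred that transport is not normal diffusion and that it follows L\'evy statistics. They also linked the jumps of $V(t)$ to the poor convergence of the finite-time Lyapunov number $\chi(t)$.

The prevailing quantitative form of this picture is a power law, $P(t)\sim t^{-\beta}$ with $\beta>1$, for the probability of a recurrence time longer than $t$ (Meiss and Ott 1986, Chirikov and Shepelyansky 1999). Cristadoro and Ketzmerick (2008) conjectured a universal value $\beta\approx1.57$ for two degrees of freedom, and Shepelyansky (2010) a universal average value $\beta\approx1.3$ for more. Tails have been derived for special systems, such as those with a sharply divided phase space (Altmann {\it et al.} 2006) and billiards with flat cusps (Jung and Zhang 2018).

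For generic systems two problems remain. The first is to prove that slow trapping occurs at all. Trajectories stay near KAM tori for very long times (Morbidelli and Giorgilli 1995), but such estimates give no lower bound on the volume that eventually leaves. Beyond two degrees of freedom even the mechanism is debated (Lange {\it et al.} 2016). The second problem is to decide whether a power law with $\beta>1$ holds.

Here we answer both questions for Baire-generic smooth maps. Let $M$ be a compact symplectic manifold of dimension $2n\ge2$, with normalised volume $\mu$. A symplectic map of $M$ is the usual model of a system with $n+1$ degrees of freedom. Let $\mathcal S$ be the space of $C^\infty$ symplectic diffeomorphisms of $M$, or any closed subset of it that is invariant under composition with Hamiltonian diffeomorphisms. A property is {\it generic} if it holds on a countable intersection of open dense sets.

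We measure transport as follows. For a finite partition of $M$ into cells of positive volume (a grid), $V(z,t)$ is the volume of the cells visited by $z,\dots,f^tz$. We put $\chi(z,t)=t^{-1}\ln\|Df^t(z)\|$. For an open set $U$ let
\[
\tau_U(z)=\min\{t\ge1:f^tz\in U\},\qquad P_U(t)=\mu\{z\in U:\tau_U(z)\ge t\}.
\]
For $\varphi\in C^\infty(M)$ let $\varphi_t=\sum_{0\le i<t}\varphi\circ f^i$ and $\bar\varphi=\lim\varphi_t/t$. The mean square displacement is
\[
\Delta_U(t)=\int_{\{\tau_U<\infty\}}(\varphi_t-t\bar\varphi)^2\,d\mu .
\]
Only trajectories that reach $U$ are counted, and the drift of each one is subtracted.

Invariance of $\mu$ gives Kac's identity
\begin{equation}\label{kac}
P_U(t)=\mu\{z\in M:\tau_U(z)=t\}.
\end{equation}
Thus $P_U$ is summable and non-increasing. Together with dominated convergence and the mean ergodic theorem, this shows that for {\it every} $f$ the quantities
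\begin{equation}\label{zero}
\int\big(V(z,\infty)-V(z,t)\big)\,d\mu,\qquad tP_U(t),\qquad \mu\{t<\tau_U<\infty\},\qquad \frac{\Delta_U(t)}{t^2}
\end{equation}
tend to zero. We shall show that generically no rate can be added to these statements.

\section{Results}

By a {\it horseshoe} we mean an infinite, transitive, locally maximal hyperbolic set. A hyperbolic periodic orbit of minimal period $Q$ is {\it homothetic} if $Df^Q$ is a multiple of the identity on its stable space.

Let $\N\subset\mathcal S$ and $\Omega\subset M$ be open, and let $\Lambda=\Lambda(f)\subset\Omega$ be a horseshoe depending continuously on $f\in\N$. We call $\N$ a {\it wild domain with trap} $\Omega$ if:
\begin{itemize}
\item[(W1)] every $f\in\N$ has two distinct orbits in $\Omega$ along which stable and unstable manifolds of points of $\Lambda$ are tangent;
\item[(W2)] the maps for which $\Lambda$ contains a homothetic orbit are dense in $\N$;
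\item[(W3)] for every $f\in\N$, $W^u(\Lambda)$ is not contained in $\overline\Omega$.
\end{itemize}
For $n=1$ condition (W2) is automatic, and these are Newhouse domains of the usual kind.

\begin{theorem}
Let $\N$ be a wild domain and let $a(t)>0$ be any sequence tending to zero. For generic $f\in\N$, every sufficiently fine grid satisfies
\begin{equation}\label{rV}
\limsup_{t\to\infty}\frac1{a(t)}\int\big(V(z,\infty)-V(z,t)\big)\,d\mu=\infty .
\end{equation}
Moreover, every open set $U$ that meets $W^u(\Lambda)$ and is disjoint from $\Omega$ satisfies
\begin{gather}
\limsup_{t\to\infty}\frac{tP_U(t)}{a(t)}=\infty,\label{rP}\\
\limsup_{t\to\infty}\frac1{a(t)}\,\mu\Big\{z:\ t<\tau_U(z)<\infty,\ \chi(z,t)\le\frac{\ln t}{t}\Big\}=\infty,\label{rL}\\
\limsup_{t\to\infty}\frac{\Delta_U(t)}{t^2a(t)}=\infty\quad\text{for generic }\varphi\in C^\infty(M).\label{rD}
\end{gather}
\end{theorem}

By (\ref{zero}), all four statements are false for constant $a$, so the theorem is optimal in this respect.

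An {\it elliptic} periodic orbit is one with $2n$ distinct multipliers on the unit circle. A {\it KAM torus} is a smooth invariant Lagrangian torus with non-degenerate twist, on which the map is smoothly conjugate to a Diophantine rotation.

\begin{theorem}
Fix $a(t)$ as above. For generic $f\in\mathcal S$, every neighbourhood of every elliptic periodic orbit and of every KAM torus contains the trap of a wild domain to which $f$ belongs and for which (\ref{rV})--(\ref{rD}) hold.
\end{theorem}

By the KAM theorem, this applies to generic small Hamiltonian perturbations of any integrable map with non-degenerate twist.

The idea is to create, by a small perturbation, a ball of periodic points and to let it drift at speed $\delta$ towards an exit. The volume of the ball does not depend on $\delta$, while its exit time is of order $1/\delta$. The difficulty is to do this near {\it every} map of $\N$, and to make the exit lead to a set $U$ fixed in advance. The five lemmas that we use are proved in the Appendix.

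\medskip\noindent{\it Flattening a tangency.}
We write $\sigma_\psi(x,y)=(x,y+\nabla\psi(x))$. These maps, and those with $x$ and $y$ interchanged, are called {\it shears}. A small shear is localised by multiplying its Hamiltonian by a fixed cut-off function.

Stable and unstable manifolds are Lagrangian. At an intersection point we can therefore choose Darboux coordinates, centred there, in which they are $\{y=0\}$ and $\{y=\nabla S(x)\}$ respectively, with $S(0)=0$. We say that the intersection
\begin{itemize}
\item has {\it type} $(j,\rho)$, $j\ge2$, if the Taylor polynomial of $S$ of order $j$ is a sum of at most $\rho$ terms $c\,\ell(x)^j$ with $\ell$ linear;
\item is a {\it fold} if $D^2S(0)$ has a one-dimensional kernel on which $D^3S(0)\ne0$;
\item is a {\it disc} if $S$ vanishes near $0$.
\end{itemize}
The type does not depend on the coordinates. For $j=2$ it says that the tangent planes share at least $n-\rho$ dimensions. For $j\ge3$ a change of coordinates acts on the leading form of $S$ by a linear substitution.

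\begin{lemma}
Let $f\in\N$, and let $z$ be a point of tangency of stable and unstable manifolds of $\Lambda$, with orbit in $\Omega$. Let $\U$ and $D$ be neighbourhoods of $f$ and $z$. If $f'$ is close enough to $f$ and $q\subset\Lambda(f')$ is any periodic orbit, then composing $f'$ with a shear supported in $D$ gives a map in $\U$ for which $q$ has a homoclinic orbit in $\Omega$, through $D$, with the same function $S$.
\end{lemma}

\begin{lemma}
Let a homothetic orbit in $\Omega$ have two distinct homoclinic orbits in $\Omega$, a fold $O_1$ and an orbit $O_2$ of type $(j,\rho)$, $\rho\ge1$. Then an arbitrarily small perturbation gives it a homoclinic orbit in $\Omega$ of type $(j,\rho-1)$. (The periodic orbit need not remain homothetic.)
\end{lemma}

\begin{proposition}
The maps for which a homothetic orbit of $\Lambda$ has a homoclinic disc, through a point whose orbit lies in $\Omega$, are dense in $\N$.
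\end{proposition}

\begin{proof}
By (W1) there is a tangency of type $(2,n-1)$. Suppose that we have a tangency of type $(j,\rho)$ with $\rho\ge1$. By (W2) and Lemma 1, after a small perturbation it is a homoclinic orbit $O_2$ of a homothetic orbit $q$.

The new map is in $\N$, so it has a tangency orbit different from $O_2$. Apply Lemma 1 to this orbit, with $f'=f$ and with $D$ disjoint from $O_2\cup\Lambda$. We obtain a second homoclinic tangency $O_1$ of $q$. Small quadratic and cubic terms added to its function $S$ make it a fold. Lemma 2 now lowers $\rho$ by one.

Powers of linear forms span the homogeneous polynomials of each degree, so type $(j,0)$ implies type $(j+1,\rho)$ for some $\rho$. Hence finitely many arbitrarily small perturbations give type $(j,0)$ for any given $j$. By (W2) and Lemma 1 we may again assume that the periodic orbit is homothetic.

Finally, subtract $S=O(|x|^{j+1})$ by a shear cut off at $|x|\sim\eta$. This perturbation is $O(\eta^{j-r})$ in $C^r$. Since $j$ and $\eta$ are at our disposal, the proposition follows.
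\end{proof}

\medskip\noindent{\it A slowly draining ball.}
Let $\B$ be the closed unit ball of $\R^{2n}$, with points $w=(x,Y)$.

\begin{lemma}
Let a homothetic orbit $q$ of $f$ have a homoclinic disc through $z$. Let $B$ be an open set meeting $W^u(q)$ and let $\Phi$ be a composition of shears. For every small neighbourhood $D$ of $z$ and every small $\nu>0$ there are, for large even $k$, maps $f_k\to f$, integers $R_k$, and charts $h_k$ that multiply the symplectic form by constants, with the following properties.
\begin{itemize}
\item[(a)] $h_k\B\subset D$. The sets $f_k^ih_k\B$, $0<i<R_k$, are disjoint from $h_k\B$, and they lie in any given neighbourhood of the closure of the orbit of $z$ if $D$ is small.
\item[(b)] $G_k=h_k^{-1}f_k^{R_k}h_k$ converges in $C^\infty(\B)$ as $k\to\infty$, and its limit tends to $\Phi$ as $\nu\to0$. If the shears depend smoothly on a parameter in a compact ball, both limits hold jointly in $w$ and the parameter.
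\item[(c)] For a fixed $\psi$ supported in $|x|<1$, a further shear supported in $D$, tending to the identity as $k\to\infty$, replaces $G_k$ by $\sigma_\psi G_k$ and preserves (a).
\item[(d)] There is a vector $Y^*$, independent of $k$ and with $|Y^*|>2$, such that an iterate of $f_k$ carries $h_k(\B+(0,Y^*))$ into $B$ before any return to $D$.
\end{itemize}
\end{lemma}

By (a), a Hamiltonian map $L$ supported inside $\B$ can be inserted into the return map: replacing $f_k$ by $f_k\circ h_kLh_k^{-1}$ replaces $G_k$ by $G_kL$.

\begin{lemma}
Every finite jet at $0$ of a symplectic map is the jet of a member $\Phi_0$ of a smooth finite-parameter family $\Phi_s$ of compositions of shears, such that $s\mapsto{\rm jet}\,\Phi_s$ is a submersion at $s=0$ into the manifold of symplectic jets.
\end{lemma}

Given an open ball $B$, a function $\varphi$, a time $t$ and $0<c<1$, let $E(f,\varphi,B,t,c)$ be the set of points $z$ such that
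\begin{itemize}
\item[(i)] $f^iz\in\Omega$ for $0\le i\le t$;
\item[(ii)] $f^iz\in B$ for some $i$ with $t<i\le t/c$;
\item[(iii)] $\|Df^t(z)\|<1/c$;
\item[(iv)] $|\varphi_t(f^tz)-\varphi_t(z)|>ct$.
\end{itemize}
Let $\N_B$ be the open set of maps in $\N$ for which $W^u(\Lambda)$ meets $B$.

\begin{proposition}
Let $\U\subset\N_B$ and $\mathcal O\subset C^\infty(M)$ be non-empty open sets. There are $c>0$ and $\varphi\in\mathcal O$ such that, for arbitrarily large $t$, some $f\in\U$ has $\mu(E(f,\varphi,B,t,c))>c$.
\end{proposition}

\begin{proof}
We may assume that $\U$ is $C^r$-open for some $r\ge1$. Fix $m$ with $2m>r$, and start from a map in $\U$ given by Proposition 1. The unstable manifold of its homothetic orbit is dense in $W^u(\Lambda)$, so it meets $B$.

{\it Step 1: a degenerate fixed point.} We describe maps by generating functions,
\[
\bar x=x+\partial_YK(x,\bar Y),\qquad Y=\bar Y+\partial_xK(x,\bar Y).
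\]
Apply Lemma 4 to the $2m$-jet of the map generated by $K^0(w)=Y_1|w|^{2m}$. Apply Lemma 3 to the resulting family, with $D$ so small that the sets in (a) lie in $\Omega$, and fix a small $\nu$. By the submersion property, for each large $k$ the parameter can be chosen so that $G_k$ has exactly this jet. Its generating function is then
\[
K=K^0+O(|w|^{2m+2}).
\]
This estimate and its derivatives are uniform in $k$ on a ball $|w|\le3b$, where $b<1/4$ is independent of $k$. Note that $\partial_{Y_1}K^0\ge|w|^{2m}$.

{\it Step 2: the drift.} Let $\zeta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\eta\ll b$ put $\beta(s)=s^{2m}(1-\zeta(2s/\eta))$ and
\[
K_\delta=Y_1\beta(|w|)+\big(1-\zeta(|w|/\eta)\big)(K-K^0)+\delta\,Y_1\zeta(|w|/\eta).
\]
This equals $K$ for $|w|\ge2\eta$. The corresponding map $G^\delta$ differs from $G_k$ by $O(\eta^{2m-r})+O(\delta\eta^{-r})$ in $C^r$. On $|w|\le\eta/2$ it is the translation by $\delta$ along the $x_1$-axis.

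Since $\beta'\ge0$, the $Y_1$-derivative of the first term of $K_\delta$ is at least $\beta$. That of the second term vanishes for $|w|\le\eta$ and is $O(|w|^{2m+1})$, uniformly in $k$ and $\eta$. Reducing $b$ independently of $k$ and $\eta$, we get for all sufficiently small $\delta>0$
\begin{equation}\label{mono}
\partial_{Y_1}K_\delta\ge\delta\quad(|w|\le3b),\qquad
\partial_{Y_1}K_\delta\ge\tfrac12|w|^{2m}\quad(\eta\le|w|\le3b).
\end{equation}
We may also assume that $G^\delta$ moves the points of $|w|\le2b$ by less than $b/10$.

By (\ref{mono}), $x_1$ grows by at least $\delta$ at each step. So an orbit starting in $|w|\le\eta/2$ leaves $|w|\le b$ within $2b/\delta+1$ steps. Call its first point outside this ball its {\it exit point}. In the last step $x_1$ grows by at least $2d$, where $d=\frac14(b/2)^{2m}$.

{\it Step 3: the connection to $B$.} Cover $[-2b,2b]$ by $p$ closed intervals $I$ of length $d$. For each $I$ choose $\psi_I$ supported in $|x|<1$ with
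\[
\psi_I=0\ \text{ for }x_1\le\min I-d/2,\qquad
\nabla\psi_I=Y^*\ \text{ for }x_1\ge\min I,\ |x|\le2b .
\]
These $p$ functions do not depend on $k$, $\eta$ or $\delta$. By Lemma 3(c) we can now fix $k$ so large that the $p$ maps with return maps $\sigma_{\psi_I}G_k$ lie in $\U$. We then fix $\eta$ so small that the maps $f_{I,\delta}$ with return maps $\sigma_{\psi_I}G^\delta$ lie in $\U$ for all small $\delta$. Write $R=R_k$ and $h=h_k$.

Suppose that the exit point of a $G^\delta$-orbit has $x_1\in I$. All its earlier points have $x_1\le\min I-d$, so $\sigma_{\psi_I}$ is the identity near them. The exit point itself is sent into $\B+(0,Y^*)$. By Lemma 3(d), the corresponding orbit of $f_{I,\delta}$ then enters $B$. It does so by the time $C/\delta$, with $C$ independent of $\delta$.

{\it Step 4: the estimates.} Let $f_*$ be the map with $\delta=0$ and without the shear $\psi_I$, and put $\Psi(w)=\sum_{0\le i<R}\varphi(f_*^ihw)$. The point $h(0)$ has minimal period $R$, so we can choose $\varphi\in\mathcal O$ with $\partial_{x_1}\Psi(0)\ne0$. Choose $\kappa>0$ and $\eta'<\eta/2$ such that $|\partial_{x_1}\Psi|\ge\kappa$ on $|w|\le\eta'$.

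For each small $\delta$ there is an interval $I$ such that at least a fraction $1/p$ of the ball $|w|<\eta'/4$ has its exit point over $I$. The image of this part under $h$ has volume bounded below independently of $\delta$. Take $f=f_{I,\delta}$, $N=\lfloor\eta'/4\delta\rfloor$ and $t=NR$.

During the first $2N$ returns these points stay in $|w|<\eta'$, and the return map near them is a translation. This gives (i) and (iii), and Step 3 gives (ii), for a small $c$ independent of $\delta$. Finally, if $e_1$ is the unit vector along $x_1$, the difference in (iv) equals
\[
\sum_{0\le i<N}\big[\Psi(w+(N+i)\delta e_1)-\Psi(w+i\delta e_1)\big]+O(N\delta).
\]
Its modulus is at least $\kappa N^2\delta-O(1)$, which exceeds a fixed multiple of $t$. Since $t\to\infty$ as $\delta\to0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We may assume that $a(t)\ge1/t$. Let $B$ and $\mathcal O$ run over countable bases of $M$ and $C^\infty(M)$, and $l$ over the positive integers. Let $\mathcal G(B,\mathcal O,l)$ be the set of $f\in\N$ for which there are $\varphi\in\mathcal O$, $t>l$ and $0<c<1$ with
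\begin{equation}\label{good}
\mu(E(f,\varphi,B,t,c))>c,\qquad c^3>l\,a(t).
\end{equation}
Conditions (i)--(iv) are open in $(z,f,\varphi)$. By Fatou's lemma $\mu(E)$ is lower semicontinuous in $(f,\varphi)$, so $\mathcal G$ is open. It is dense in $\N_B$ by Proposition 2, because $c$ stays fixed there while $a(t)\to0$. Hence a generic $f\in\N$ belongs to $\mathcal G(B,\mathcal O,l)$ for all $\mathcal O$, all $l$ and all $B$ that meet $W^u(\Lambda(f))$. Fix such an $f$.

By (W3) there is such a ball $B$ at positive distance from $\Omega$. Let the cells have diameters smaller than this distance and volumes at least $v>0$. A point of $E$ visits a new cell after time $t$. So the integral in (\ref{rV}) is at least $vc>v\,l\,a(t)$, which proves (\ref{rV}).

Given $U$, choose $B\subset U$ meeting $W^u(\Lambda)$. Then $E\subset\{t<\tau_U\le t/c\}$. By (\ref{kac}) and the monotonicity of $P_U$,
\[
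c<\mu(E)\le (t/c)\,P_U(t).
\]
Thus $tP_U(t)>c^2>l\,a(t)$, which proves (\ref{rP}). On $E$ we have $\|Df^t\|<1/c<t$, which proves (\ref{rL}).

The set $W=\{\tau_U<\infty\}$ and the function $\bar\varphi$ are invariant up to null sets. Therefore
\[
c^{3/2}t\le\|\varphi_t\circ f^t-\varphi_t\|_{L^2(W)}\le2\,\Delta_U(t)^{1/2},
\]
so $\Delta_U(t)>l\,t^2a(t)/4$. For each $l$, the functions $\varphi$ that satisfy (\ref{good}) with some $t>l$ and some $c$ form an open set, and this set meets every $\mathcal O$. This proves (\ref{rD}).
\end{proof}

\medskip\noindent{\it Wild domains near integrable motion.}
We use the following theorem of Turaev (2003): a smooth symplectic embedding of a ball into $\R^{2n}$ can be approximated by compositions of shears, in any $C^r$ norm on any compact subset. We apply it to the following model.

\begin{lemma}
There are a symplectic diffeomorphism $\Phi$ of $\R^{2n}$, a compact set $Z$ and an open set $\Omega_0$, with $Z\subset\Omega_0\subset\B$, such that every symplectic $G$ sufficiently $C^3$-close to $\Phi$ on $\B$ has the following properties. The set $Z$ contains a horseshoe, depending continuously on $G$, and two orbits of tangency of its stable and unstable manifolds. A local unstable manifold of the horseshoe has a point in $\B\setminus\overline\Omega_0$. There are Hamiltonian maps $L$, supported inside $\B$ and arbitrarily $C^\infty$-close to the identity, such that the horseshoe of $GL$ contains a homothetic orbit.
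\end{lemma}

\begin{proof}[Proof of Theorem 2]
Let $O$ be a finite union of balls of a countable base of $M$. Let $\mathcal W_O$ be the union of all wild domains with trap in $O$. It is open, so its boundary is nowhere dense, and it is covered by countably many of these domains. By Theorem 1 it suffices to show that a map with an elliptic orbit or a KAM torus in $O$ lies in the closure of $\mathcal W_O$.

In the elliptic case, first make the multipliers non-resonant and the twist non-degenerate. In both cases take the Birkhoff normal form to high order and cut off the remainder of its generating function in a small neighbourhood. After this small perturbation the map, or its period map, is integrable there with non-degenerate twist.

Choose a point on a torus with rational frequencies, of minimal period $Q$. Near it $f^Q$ is the time-one map of a function $H_0$ of the actions with a non-degenerate critical point. By the Morse lemma, $H_0=\sum\epsilon_iy_i^2/2$ with $\epsilon_i=\pm1$, in suitable local Darboux coordinates. Replace $H_0$ near the point by
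\[
H_\varepsilon=\sum_{i=1}^n\epsilon_i\Big(\frac{y_i^2}2+\varepsilon\Big(\frac{x_i^3}{b}-\frac{x_i^2}2\Big)\Big),
\]
where $b$ is small and fixed, the added term is cut off outside a fixed small neighbourhood, and $\varepsilon\to0^+$. The origin becomes a homothetic orbit with stable multiplier $e^{-\sqrt\varepsilon}$. The product of the $n$ separatrix loops gives a homoclinic disc.

By Turaev's theorem and Lemma 3, a further small perturbation $f$ has a return map $h^{-1}f^Rh$ to which Lemma 5 applies. Put $\Omega=\bigcup_{0\le i<R}f^ih\Omega_0\subset O$. By Lemma 3(a) and the remark following that lemma, the properties in Lemma 5 give (W1)--(W3) on a neighbourhood of $f$.
\end{proof}

\section{Discussion}

With $a(t)=1/\ln(t+1)$, Theorem 1 and (\ref{zero}) give
\[
\liminf_{t\to\infty}\frac{-\ln P_U(t)}{\ln t}=1,\qquad
\limsup_{t\to\infty}\frac{\ln\Delta_U(t)}{\ln t}=2 .
\]
Normal diffusion requires $\Delta_U=O(t)$. A L\'evy walk of index $1<\beta<2$ requires $P_U\sim t^{-\beta}$ and $\Delta_U\sim t^{3-\beta}$, while $\beta\le1$ is ruled out by (\ref{kac}). For generic maps, therefore, the first conclusion of Varvoglis {\it et al.} (1999) becomes a theorem, and the second must be replaced by a stronger form of trapping. No bound $P_U(t)\le Ct^{-\beta}$ with $\beta>1$ holds, whether $\beta$ is universal or depends on the map.

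Statement (\ref{rL}) bears on the difficulty that those authors met with $\chi(t)$. Some trajectories show up to time $t$ no more than the linear separation typical of regular motion, and leave the trap later. Their volume obeys no prescribed rate of decay. We do not claim that their limiting Lyapunov numbers are positive.

The proof builds on earlier ideas. For $n=1$, flat tangencies, their H\'enon-like return maps and open sets of periodic points are due to Gonchenko, Turaev and Shilnikov (2007); see also Gelfreich and Turaev (2010) and Berger and Turaev (2019). Lemma 3 is a version of their rescaling. Mints (2024) and Mints and Turaev (2026) obtained flat tangencies, and hence homoclinic discs, of dimension up to two for general diffeomorphisms. Proposition 1 follows the same strategy of combining tangencies, but works within symplectic maps and gives discs of full dimension $n$ for every $n$. That arbitrary dynamics can be approximated near elliptic orbits, as in the proof of Theorem 2, is known (see the survey in Mints and Turaev 2026).

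The tangencies in Lemma 5 come from the construction of Newhouse (1970). Homotheties were created by $C^1$-small perturbations by Bonatti, D\'\i az and Pujals (2003), and our $C^\infty$ argument uses a covering condition like that of Fakhari, Nassiri and Rajabzadeh (2021). The Baire argument parallels that of Kaloshin (2000) for the growth of the number of periodic orbits. Arbitrarily slow convergence of ergodic averages is classical for suitably chosen continuous observables (Krengel 1978); here the observables are smooth and the sets $U$ are open. To our knowledge, the draining ball of Proposition 2 and its consequences for transport are new.

The results have definite limits. They concern smooth maps, and the estimates hold along a sequence of times that may be very sparse. The layers of Theorem 2 may be very thin. Thus there is no conflict with power laws fitted over finite times, and nothing is asserted about a particular analytic Hamiltonian or about the $D(q)$ spectrum of $dV/dt$. Finally, a generic set may meet a given family of maps in a set of parameters of measure zero. Whether a universal exponent exists for almost every parameter of, say, the standard map remains open.

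\appendix
\section*{Appendix}

We give here the proofs of the five lemmas. All limits of maps and functions are in $C^\infty$ on fixed domains.

\medskip\noindent{\it Proof of Lemma 1.}
The point $z$ is not in $\Lambda$ and is isolated in the closure of its orbit. Shrink $D$ so that its closure misses $\Lambda$ and the rest of that orbit. Compact pieces of the invariant manifolds depend continuously on the point of $\Lambda$ and on the map, and $W^s(q)$ and $W^u(q)$ meet $\Lambda(f')$ in dense sets. So they contain graphs of $\nabla S^s$ and $\nabla S^u$ in $D$, with $S^s$ close to $0$ and $S^u$ close to $S$.

The forward iterates of the first graph follow the orbit of $z$ and then stay near $\Lambda$, as do the backward iterates of the second. Hence they remain in $\Omega$ and avoid $D$. The small shear with potential $S+S^s-S^u$ has the required effect. \qed

\medskip\noindent{\it Passage near a homothetic orbit.}
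Lemmas 2 and 3 rest on one computation. Let $F$ be the period map at a homothetic point with stable multiplier $\lambda$. Choose Darboux coordinates in which $W^s_{\rm loc}=\{y=0\}$ and $W^u_{\rm loc}=\{x=0\}$. A contracting homothety has no resonances, so Sternberg's theorem linearises $F$ smoothly on each of these planes. We extend the two linearisations by cotangent lifts.

The generating function of $F$ is then $\lambda x\cdot\bar y+\mathcal R(x,\bar y)$, where $\mathcal R$ vanishes with its first derivatives on both planes. Thus $\mathcal R$ is a sum of smooth multiples of monomials of degree two in $x$ and two in $\bar y$.

Fix $\Theta=e^X\in SO(n)$, with $X$ antisymmetric, and let $k$ be large and even. Replace $\lambda$ by $A=\lambda e^{X/k}$ on a fixed small ball. This is a perturbation of size $O(1/k)$, and $A^k=\lambda^k\Theta$. Along an orbit put $x_j=A^ju_j$ and $y_j=(A^T)^{k-j}v_j$. Then
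\[
u_{j+1}-u_j=A^{-j-1}\partial_{\bar y}\mathcal R(x_j,y_{j+1}),\qquad
v_j-v_{j+1}=(A^T)^{j-k}\partial_x\mathcal R(x_j,y_{j+1}).
\]
By the form of $\mathcal R$, both right-hand sides are $O(\lambda^k)$ in every $C^r$ norm as functions of $(u_j,v_{j+1})$, uniformly in $j$. Composing the $k$ steps gives
\begin{equation}\label{pass}
F^k(u,\lambda^k\Theta^Tv)=(\lambda^k\Theta u',v'),\qquad (u',v')=(u,v)+O(k\lambda^k).
\end{equation}

Let a homoclinic orbit pass through $(0,y^-)$ and later through $(x^+,0)$, both in the small ball, and let $T$ be the iterate of $f$ joining their neighbourhoods. We may assume that $T\{x=0\}$ is a graph $y=\nabla S(x)$. Indeed, a small shear $(x+\varepsilon y,y)$ achieves this, and it preserves $\{y=0\}$ and hence the kind of the intersection. The passage from $\lambda$ to $A$ changes $S$ slightly, and we restore it exactly by a small shear at $(x^+,0)$.

The symplectic map $\sigma_{-S}T$ takes $\{x=0\}$ into $\{y=0\}$. So it has the form
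\[
(\xi,v)\mapsto\big(g(v)+O(\xi),\,-Dg(v)^{-T}\xi+O(\xi^2)\big),
\]
where $g$ is a local diffeomorphism; below, $g$ denotes its limit as $k\to\infty$. Use the coordinate $Y=\lambda^{-k}y$ near the stable manifold, and put $\gamma(Y)=g(\Theta Y)$ and $Y^-=\Theta^{-1}y^-$. By (\ref{pass}), for $Y$ near $Y^-$,
\begin{equation}\label{trans}
TF^k=\sigma_{\lambda^{-k}S}\circ\Gamma_k,\qquad
\Gamma_k\to\Gamma,\qquad \Gamma(x,Y)=\big(\gamma(Y),-D\gamma(Y)^{-T}x\big).
\end{equation}
The orbits described by this formula follow the homoclinic orbits on which they start and end. They meet small neighbourhoods of the chosen points $(x^+,0)$ only at their two ends. Shears supported there therefore change $S$ and leave $\Gamma_k$ unchanged.

\medskip\noindent{\it Proof of Lemma 2.}
Let $x_i^+$ and $S_i$ belong to $O_i$. We use (\ref{trans}) from a neighbourhood of $x_1^+$ to one of $x_2^+$. Let $-c\ell^j$ be one of the terms of $S_2$; we shall add $c\ell^j$. Rotate the coordinates so that $e_1$ spans the kernel of $D^2S_1(x_1^+)$. Choose $\Theta$ so that $Dg(y_2^-)^{-T}\Theta e_1$ is parallel to $\ell$.

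Add the small term $\lambda^kY^-\cdot x$ to $S_1$. Near $x_1^+$ the unstable manifold is now $Y=Y^-+\lambda^{-k}\nabla S_1(x)$. Put $\varepsilon=|\lambda|^{k/2}$ and parametrise it by $x=x_1^++(\varepsilon u_1,\varepsilon^2u')$, with $u=(u_1,u')\in\R\times\R^{n-1}$ small. Since $O_1$ is a fold,
\[
Y-Y^-\to\Pi(u)=(b_1u_1^2,\ Hu'+b'u_1^2),\qquad b_1\ne0,\quad\det H\ne0 .
\]

The Lagrangian manifold $\Gamma_k\{x=x_1^+\}$ is a graph $\bar Y=\nabla\alpha_k(\bar x)$, with $\alpha_k$ convergent. The function $\bar Y-\nabla\alpha_k(\bar x)$, evaluated at $\Gamma_k(x,Y)$, vanishes for $x=x_1^+$. It is therefore a convergent matrix function applied to $x-x_1^+$. So near $x_2^+$ the image of our piece of unstable manifold is
\[
\bar x=\pi_k(u),\qquad \bar y=\nabla S_2(\bar x)+\lambda^k\nabla\alpha_k(\bar x)+\varepsilon^3Z_k(u),
\]
where $\pi_k\to\gamma(Y^-+\Pi(u))$ and $Z_k\to-u_1D\gamma^{-T}e_1$. As this manifold is Lagrangian, $Z_k\cdot d\pi_k=d\Sigma_k$. The limit of this form is $-u_1\,d(b_1u_1^2)$, so $\Sigma_k\to-\frac23b_1u_1^3$.

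The limit of $\pi_k$ is a fold map. By the Morse lemma with parameters, after a change of $u$ tending to the identity there are convergent coordinates $(s,s')$ on the $\bar x$-space in which $\pi_k$ is $s=u_1^2$, $s'=u'$. The limit of $ds$ at $x_2^+$ is parallel to $D\gamma^{-T}e_1$, that is, to $\ell$.

Since $d\Sigma_k=Z_k\cdot d\pi_k$, the expansion of $\Sigma_k$ in $u_1$ has no linear term. Its quadratic term is smooth in $\bar x$, and its cubic coefficient has a non-zero limit. Regard $\Sigma_k$ as a function of $\bar x$ on either sheet $u_1\ne0$. Using $\partial_s=(2u_1)^{-1}\partial_{u_1}$ we obtain at $u=(u_1,0)$, for $i\ge2$,
\[
D^i\Sigma_k=\kappa_{i,k}\,u_1^{3-2i}\,(ds)^{\otimes i}+O(|u_1|^{4-2i}).
\]
The error is uniform in $k$, and each $\kappa_{i,k}$ has a non-zero limit.

The exponent $3-2j$ is negative and odd. Hence we can choose $u_1=u_1(k)\to0$ so that $\varepsilon^3u_1^{3-2j}$ equals any prescribed non-zero constant, of either sign. Then $\varepsilon^3D^i\Sigma_k\to0$ for $1\le i<j$. For the right constant, the Taylor term of degree $j$ of $\varepsilon^3\Sigma_k$ tends to $c\ell^j$.

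The points $\bar x_k=\pi_k(u_1(k),0)$ tend to $x_2^+$. Up to constants, the $j$-jet of $S_2+\lambda^k\alpha_k+\varepsilon^3\Sigma_k$ at $\bar x_k$ tends to that of $S_2+c\,\ell(x-x_2^+)^j$ at $x_2^+$. We make the two jets equal by a shear at $(x_2^+,0)$ whose potential is a polynomial with coefficients tending to zero. The orbit of $(\bar x_k,0)$ passes only once through the support of this shear. It is homoclinic, it follows $O_1$ and then $O_2$, and its type is $(j,\rho-1)$. \qed

\medskip\noindent{\it Proof of Lemma 3.}
Moving along the orbit, we may take $z=(x^+,0)$. Choose a point of $B\cap W^u(q)$ that is not on the orbit of $z$, and a point $(0,y_*)$ of its backward orbit in the small ball. Take $D$ so small that the orbit segment between these two points avoids $\overline D$.

Now $S=0$ in (\ref{trans}). For any fixed $\psi$, the shear with potential $\lambda^k\psi$ tends to the identity and makes the return map $\sigma_\psi\Gamma_k$. Since $\Gamma\{x=x^+\}$ is a Lagrangian graph, a first choice of $\psi$ turns the limit map into
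\[
(x,Y)\mapsto\big(\gamma(Y),\ Y^--D\gamma(Y)^{-T}(x-x^+)\big),
\]
which fixes $(x^+,Y^-)$.

By polar decomposition, choose $\Theta$ so that $D\gamma(Y^-)=Dg(y^-)\Theta$ is symmetric. A linear change $(Cx,C^{-T}Y)$ makes it a diagonal matrix $\mathcal E$ with entries $\pm1$. Centre the coordinates at the fixed point and magnify them by $1/\nu$. As $\nu\to0$ the limit map tends to $J(x,Y)=(\mathcal EY,-\mathcal Ex)$. We are still free to compose it with $\sigma_\psi$, for any compactly supported $\psi$ in the new coordinates.

We have $J^4={\rm id}$, and conjugation by $J$ exchanges the two kinds of shears. Hence $\Phi=\sigma_{\psi_N}J\cdots\sigma_{\psi_1}J$ for some functions $\psi_i$. Let the partial compositions map $\B$ into the ball of radius $r_0\ge1$. Choose points $b_i\in\R^n$, indexed modulo $N$, at mutual distances greater than $10r_0$. Choose $\psi$ with
\[
\psi(b_i+x)=\psi_i(x)+x\cdot\mathcal E(b_{i-1}+b_{i+1})\qquad(|x|\le2r_0).
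\]
With $w_i=(b_i,\mathcal Eb_{i+1})$ we get $\sigma_\psi J(w_i+w)=w_{i+1}+\sigma_{\psi_{i+1}}Jw$. So the $N$-th iterate of $\sigma_\psi J$ on $w_0+\B$ is a translate of $\Phi$. Let $h_k$ be our chart centred at $w_0$. This proves (b).

The intermediate returns lie over disjoint regions of $x$-space, which proves (a) and (c). For (d), choose $Y^*$ so that $h_k(0,Y^*)$ has $Y=\Theta^{-1}y_*$ before magnification. As $y_*\ne y^-$, $|Y^*|$ is of order $1/\nu$. By (\ref{pass}), $F^k$ carries $h_k(\B+(0,Y^*))$ to within $O(\nu)+o(1)$ of $(0,y_*)$. From there it follows the chosen segment into $B$. \qed

\medskip\noindent{\it Proof of Lemma 4.}
The $d$-jets of symplectic maps fixing $0$ form a connected Lie group. Its Lie algebra consists of the polynomials with terms of degrees $2,\dots,d+1$, and has a basis of powers $\ell^i$ of linear forms in $(x,Y)$. Linear shears generate $Sp(2n)$, which is transitive on non-zero linear forms. So the flow of $\ell^i$, being linearly conjugate to that of $x_1^i$, is a family of compositions of shears.

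The product of these flows over a basis is a chart of the group at the identity. Hence compositions of shears give an open subgroup, that is, the whole group. Translations are also compositions of shears. Compose a representative of the given jet with this chart and with the translations. \qed

\medskip\noindent{\it Proof of Lemma 5.}
We construct the model in $\R^{2n}$; conjugation by a dilation then puts it inside $\B$.

{\it The planar map.} Let $\Phi_1$ be a compactly supported area-preserving diffeomorphism with the two branches
\[
(x,y)\mapsto\big(\pm0.5+0.45x,\ (y\mp0.5)/0.45\big),\qquad |x|\le1,\ |y\mp0.5|\le0.45 .
\]
They define a horseshoe $C\times C$, where $C=-C$ is a Cantor set of thickness $4.5$. On two small discs centred at points of $C\times\{0\}$ let $\Phi_1(x,y)=(y,y^2-x)$. The vertical unstable leaves become parabolas, and the heights of their vertices fill a piece of $C$, the set of heights of the stable leaves.

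We use two classical facts (Palis and Takens 1993, Chapters 4 and 6). The Cantor sets cut on the line of tangencies, and their thicknesses, vary continuously under $C^2$-small perturbations. Two Cantor sets whose thicknesses have product greater than $1$ intersect, unless one lies in a gap of the other. So every map $C^2$-close to $\Phi_1$ has a tangency in each disc, with the rest of its orbit in the branch domains. This proves the lemma for $n=1$, with $Z$ and $\Omega_0$ chosen as below.

{\it The model for $n\ge2$.} Write $x=(x_1,x')$, $y=(y_1,y')$. Let $\Phi=\Phi_1\times(\lambda_0x',y'/\lambda_0)$ on the product of a large planar disc with $[-1,1]^{n-1}\times[-\lambda_0,\lambda_0]^{n-1}$. Take $\lambda_0$ so small that the plane $x'=y'=0$ is $3$-normally hyperbolic.

Let $X_i$ run over an orthonormal basis of $sl(n,\R)$ and its negatives, and put $A_i=\lambda_0e^{\varepsilon X_i}$. With $\mathcal Q=[-1,1]^n$, add the branches
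\[
(x,y)\mapsto\big(c_i+A_ix,\ A_i^{-T}(y-c_i)\big)\quad\text{on }\mathcal Q\times(c_i+A_i^T\mathcal Q).
\]
Here the $c_i$ are distinct interior points of $\mathcal Q$ with second coordinate $1/2$.

For small $\lambda_0$, the product domain and these branch domains are disjoint convex sets, and so are their images. Such sets can be moved far apart by translations, staying disjoint, and can then be deformed separately. Cutting off the Hamiltonians of these motions extends $\Phi$ to $\R^{2n}$.

All the affine branches together define a horseshoe conjugate to a full shift. For $G$ close to $\Phi$ the plane persists as a locally invariant $C^3$ surface (Hirsch, Pugh and Shub 1977), on which $G$ is $C^2$-close to $\Phi_1$. This gives the two tangency orbits. Let $Z$ be the union of the domains of the affine branches and of two small balls containing the tangency points, and let $\Omega_0$ be a small neighbourhood of $Z$. A local unstable manifold that misses the two balls crosses $y=0$ outside $\overline\Omega_0$.

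{\it Nearly homothetic orbits.} We use only the branches $A_i$. Choose constants $1\gg\rho\gg\varepsilon\gg\eta$, where $\eta$ bounds the $C^2$-distance from $G$ to $\Phi$. The implied constants below depend only on $n$ and $\lambda_0$.

The stable spaces are graphs over $x$-space. Let $\hat A(z)\in SL(n,\R)$ be the matrix of $DG$ on the stable space in the coordinate $x$, divided by the $n$-th root of its determinant. On the branch $i$ we have $\hat A=e^{\varepsilon X_i}+O(\eta)$. The stable spaces are H\"older continuous, while $D^2G$ and the off-diagonal blocks of $DG$ are $O(\eta)$. So there is $\theta<1$ such that, for two orbits with the same symbols at times $0,\dots,j-1$, the matrices at time $l$ differ by $O(\eta\theta^{\min(l,j-l)})$. The sum of these differences is $O(\eta)$.

We build a sequence of symbols inductively. Let $M_0=I$, and let $M_j$ be the product of the $j$ matrices $\hat A$ along the periodic orbit coded by the first $j$ symbols. Assume that $|\log M_i|\le\rho$ for $i\le j$. Then, for every orbit beginning with these symbols and every $i\le j$, the product of its first $i$ matrices is $M_i+O(\eta)$. This follows by induction on $i$: the shorter partial products and their inverses have norms at most $2$, and the differences of the factors sum to $O(\eta)$.

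Appending the symbol $i$ therefore gives
\[
\log M_{j+1}=\log M_j+\varepsilon X_i+O(\varepsilon\rho+\eta).
\]
Choose $X_i$ with $\langle X_i,\log M_j\rangle\le-|\log M_j|/n$. If $|\log M_j|\ge\rho/2$ the norm decreases, and otherwise it stays below $\rho$. Thus the induction continues for all $j$.

A symbol repeated indefinitely would lead out of this ball, so long initial words are not constant. For a large prime $N$ we obtain an orbit of minimal period $N$, all of whose partial products are $I+O(\rho)$.

{\it Exactly homothetic orbits.} For $\xi\in sl(n,\R)$ with $|\xi|\le1/10$ let $L_\xi=(e^{\xi/N}x,e^{-\xi^T/N}y)$, cut off outside a neighbourhood of $\mathcal Q\times\mathcal Q$. It tends to the identity as $N\to\infty$. When $G$ is replaced by $GL_\xi$, the periodic orbit and its stable spaces move by $O(1/N)$, by uniform hyperbolicity. Each factor $\hat A$ then becomes $\hat Ae^{\xi/N}+O(\eta/N)$.

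Since the partial products are $I+O(\rho)$, the new product over one period is
\[
M(\xi)=e^\xi+O(\rho+1/N).
\]
So $\xi\mapsto\xi-\log M(\xi)$ maps the ball $|\xi|\le1/10$ continuously into itself. At a fixed point, given by Brouwer's theorem, $M(\xi)=I$ and the orbit is homothetic. \qed

\section*{References}
\begingroup\small\parindent0pt\parskip2pt

Altmann, E.G., Motter, A.E. and Kantz, H.: 2006, arXiv:nlin/0601008.

Berger, P. and Turaev, D.: 2019, {\it Adv. Math.} {\bf 349}, 1234.

Bonatti, C., D\'\i az, L.J. and Pujals, E.R.: 2003, {\it Ann. Math.} {\bf 158}, 355.

Chirikov, B.V. and Shepelyansky, D.L.: 1999, {\it Phys. Rev. Lett.} {\bf 82}, 528.

Cristadoro, G. and Ketzmerick, R.: 2008, {\it Phys. Rev. Lett.} {\bf 100}, 184101.

Fakhari, A., Nassiri, M. and Rajabzadeh, H.: 2021, Stable local dynamics: expansion, quasi-conformality and ergodicity, preprint.

Gelfreich, V. and Turaev, D.: 2010, {\it Regul. Chaotic Dyn.} {\bf 15}, 159.

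Gonchenko, S., Turaev, D. and Shilnikov, L.: 2007, {\it Nonlinearity} {\bf 20}, 241.

Hirsch, M., Pugh, C. and Shub, M.: 1977, {\it Invariant Manifolds}, Springer.

Jung, P. and Zhang, H.-K.: 2018, {\it Ann. Henri Poincar\'e} {\bf 19}, 3815.

Kaloshin, V.: 2000, {\it Commun. Math. Phys.} {\bf 211}, 253.

Krengel, U.: 1978, {\it Monatsh. Math.} {\bf 86}, 3.

Lange, S., B\"acker, A. and Ketzmerick, R.: 2016, {\it EPL} {\bf 116}, 30002.

Meiss, J.D. and Ott, E.: 1986, {\it Physica D} {\bf 20}, 387.

Mints, D.: 2024, arXiv:2404.08989.

Mints, D. and Turaev, D.: 2026, arXiv:2611.29561.

Morbidelli, A. and Giorgilli, A.: 1995, {\it J. Stat. Phys.} {\bf 78}, 1607.

Newhouse, S.: 1970, {\it Proc. Symp. Pure Math.} {\bf 14}, 191.

Palis, J. and Takens, F.: 1993, {\it Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press.

Shepelyansky, D.L.: 2010, arXiv:1008.1465.

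Turaev, D.: 2003, {\it Nonlinearity} {\bf 16}, 123.

Varvoglis, H., Vozikis, Ch. and Barbanis, B.: 1999, arXiv:chao-dyn/9909002.

\endgroup
\end{document}
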